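\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathsf L}
\newcommand{\nn}{\mathsf n}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Spectral Determination and Spectral Rigidity\\ for Liouville Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
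\maketitle

\begin{abstract}
Berestycki and Wong conjectured that the Dirichlet eigenvalues of Liouville
Brownian motion determine the underlying Gaussian free field. We prove two
inverse theorems, for all $0<\gamma<2$ and every bounded simply connected
domain. First, the conjectured statement holds once the Liouville measure is
multiplied by a deterministic density $e^{\gamma f}$, for a Baire-generic
continuous function $f$: a single spectrum then determines the entire field.
The function $f$ can be arbitrarily small. Second, the unperturbed surface is
globally spectrally rigid. Almost surely, no two of its bounded
Cameron--Martin translates are isospectral, and their $L^2$ distance is bounded
by the discrepancy of their counting functions at order $\sqrt\lambda$. The
squared eigenfunctions, as measures, span a dense subspace of $H^{-1}$. Both
theorems rest on a martingale representation of local heat traces by
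conditional spectral responses. The original conjecture, which is the case
$f=0$ of the first statement, remains open.
\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section{Introduction}

A Gaussian free field (GFF) $h$ on a planar domain defines a random area
measure and an associated diffusion, Liouville Brownian motion (LBM)
\cite{B15,GRV}. With Dirichlet boundary conditions its generator has discrete
spectrum \cite{AK}. Berestycki and Wong \cite{BW} proved a Weyl law for the
eigenvalues, Berestycki and Klein \cite{BK} studied the next term of the
expected heat trace, and Cai \cite{Cai} proved that the eigenvalues are simple
and have joint densities. The survey \cite{B25} describes the subject and its
open problems.

The main conjecture of \cite{BW} is a version of Kac's question: $h$ should be a
measurable function of the eigenvalues \cite[Conjecture~1]{BW}. The area
measure determines $h$ \cite{BSS}, but the Weyl law recovers only its total
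mass. Cai shows that the responses of distinct eigenvalues to Cameron--Martin
shifts are linearly independent, so that finitely many eigenvalues can be moved
freely; see also \cite{Cai2,Cai3}. The inverse problem needs the opposite kind
of statement, namely that every change of the field is detected by some
eigenvalue.

We prove the conjectured statement over a generic deterministic background
density. Without any background, we prove that the spectrum distinguishes all
bounded Cameron--Martin translates of $h$ simultaneously.

\subsection{Model and main results}

\paragraph{The model.}
Fix $0<\gamma<2$ and a bounded simply connected domain $D\subset\R^2$, with
conformal radius $R(x)$. The boundary may be arbitrarily rough. Let $h$ be the
zero-boundary GFF, with covariance $G(x,y)\sim-\log|x-y|$, and put
\[
 M(dx)=R(x)^{\beta-2}\,e^{\gamma h(x)-\frac{\gamma^2}2\E h(x)^2}\,dx,
 \qquad \beta\in\{2,\ 2+\gamma^2/2\}.
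\]
The value $\beta=2+\gamma^2/2$ gives the Liouville measure of \cite{BW}, and
$\beta=2$ gives the normalization of \cite{Cai}. For a bounded Borel function
$f$, let $A_f$ be the operator of the form $\frac12\int_D|\nabla u|^2dx$,
$u\in H_0^1(D)$, on $L^2(e^{\gamma f}M)$. Sobolev functions are always taken
quasi-continuous. Write $\Lambda(f)=(\Lambda_n(f))_{n\ge1}$ for the
eigenvalues of $A_f$ and $N_f$ for their counting function. For $f=0$ we write
$A$, $\Lambda_n$, and $\phi_n$ for real orthonormal eigenfunctions.

\paragraph{Determination by one spectrum.}
Let $C_0(D)$ be the space of continuous functions vanishing on $\partial D$,
with the uniform norm.

\begin{theorem}\label{thm:det}
Let $\beta=2+\gamma^2/2$. There is a deterministic dense $G_\delta$ set
$\mathcal G\subset C_0(D)$ with the following property. For every
$f\in\mathcal G$ there is a measurable map $\Psi_f$ such that
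\[
 h=\Psi_f\bigl(\Lambda(f)\bigr)\qquad\text{almost surely}.
\]
\end{theorem}

\paragraph{Rigidity of the unperturbed surface.}
We consider two spaces of directions:
\begin{equation}\label{eq:cases}
 \Hh=H_0^1(D)\ \text{ with either value of }\beta;
 \qquad
 \Hh=C^1(\overline{\mathbb D})\ \text{ with }D=\mathbb D,\ \beta=2+\gamma^2/2.
\end{equation}
The first is the Cameron--Martin space. The second, on the unit disc, allows us
to change the domain.

\begin{theorem}\label{thm:rig}
In either case of \eqref{eq:cases}, for every $B<\infty$ there is a
deterministic $c>0$ such that the following holds on a single event of
probability one.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For all $f_1,f_2\in\Hh$ with $|f_1|,|f_2|\le B$ and all $s\in\R$,
\[
 \limsup_{\lambda\to\infty}
 \frac{|N_{f_1}(\lambda)-N_{f_2}(\lambda)-s\lambda|}{\sqrt\lambda}
 \ge c\,\|f_1-f_2\|_{L^2(M)}.
\]
\item For all $f\in\Hh$, bounded or not, and all $s\in\R$,
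\[
 \limsup_{\lambda\to\infty}\frac1{\sqrt\lambda}
 \Bigl|\sum_{\Lambda_n\le\lambda}\int_Df\phi_n^2\,dM-s\lambda\Bigr|
 \ge c\,\|f\|_{L^2(M)}.
\]
\end{enumerate}
\end{theorem}

The functions in Theorem~\ref{thm:rig} may be chosen after seeing $h$. The
arbitrary slope $s$ shows that the information does not come from the Weyl term.

\begin{corollary}\label{cor:main}
The following statements hold, the first three almost surely.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The map $f\mapsto\Lambda(f)$ is injective on $H_0^1(D)\cap L^\infty(D)$,
even if finitely many eigenvalues are discarded.
\item For every $n_0$, the measures $\phi_n^2M$, $n\ge n_0$, span a dense
subspace of $H^{-1}(D)$.
\item Let $h$ be the GFF on $\mathbb D$ and $\beta=2+\gamma^2/2$. Let
$F_1,F_2$ be any conformal maps from $\mathbb D$ onto smooth Jordan domains. If
the Liouville drums $(F_i(\mathbb D),h\circ F_i^{-1})$ are isospectral, then
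$F_2\circ F_1^{-1}$ is a rigid motion.
\item For every $n_0$, the field $h$ is almost surely a measurable function of
$(\Lambda_n)_{n>n_0}$ and of its coefficients of index greater than $n_0$ in
the Euclidean Dirichlet eigenbasis.
\end{enumerate}
\end{corollary}

\paragraph{Method.}
We represent traces by Brownian loops rooted at a Liouville-typical point, as
in \cite{BW,LeJan}. The Clark--Ocone formula then writes a local heat trace as a
stochastic integral of its conditional response.

For Theorem~\ref{thm:det}, a rapid oscillation of the background density is
invisible at low energies but changes a regularized trace of $A_f^{-1}$. The
change is proportional to the Liouville mass of the region where the
oscillation takes place. The trace identity used here is a rough counterpart of
Morpurgo's formula for smooth metrics \cite{Mor}.

For Theorem~\ref{thm:rig}, each part of the surface contributes fluctuations of
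order $\sqrt\lambda$, and a tilt shifts them in energy by an amount that depends
on the location. Fluctuations of this order are known for some random fractals
\cite{CCH}. The main difficulty is to prevent a direction depending on $h$ from
cancelling them. Over $J$ logarithmic energy scales, their squared $H^{-1}$
norms are of order $J$. This loss is exactly compensated by averaging over the
$J$ scales.

\begin{remark}
We do not prove that $0\in\mathcal G$, so \cite[Conjecture~1]{BW} itself remains
open. The map $\Psi_f$ uses the fine oscillations of the known function $f$.
Likewise, Theorem~\ref{thm:rig} compares only fields whose difference lies in
$\Hh$.
\end{remark}

\begin{remark}
Among smooth surfaces, the classical counterparts are Wolpert's generic
determination of hyperbolic metrics \cite{Wol} and the deformation rigidity of
negatively curved metrics \cite{GK}; see \cite{DDMO} for recent local results.
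Theorem~\ref{thm:rig} requires neither closeness of $f_1$ and $f_2$ nor a path
between them.
\end{remark}

Section~\ref{sec:path} contains the pathwise identities, and
Section~\ref{sec:cond} the martingale representation. Sections~\ref{sec:det}
and~\ref{sec:rig} prove the two theorems and are independent of each other.

\section{Pathwise preparation and Brownian loops}\label{sec:path}

\subsection{Frostman control}

We use the following facts from \cite[Sections~6.1--6.3]{Cai}. Almost surely,
$M$ is finite, charges no polar set, and has full quasi-support. The operator
$A^{-1}$ is Hilbert--Schmidt with kernel $g=G/\pi\le C+C\log^+(1/|x-y|)$, and
the eigenfunctions are bounded and continuous. Moreover, there are $p_0>1$ and
$\zeta>2$ such that $\E M(Q)^{p_0}\le Cs^\zeta$ for squares $Q$ of side
$s\le1$. Multiplying $M$ by a bounded positive density, such as
$R^{\beta-2}e^{\gamma f}$, preserves these properties.

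Fix $0<\alpha<(\zeta-2)/p_0$, and put
$\|\nu\|_\alpha=\sup_{x,s}s^{-\alpha}\nu\{y:|y-x|<s\}$. Summing over dyadic
squares shows that, for a random measure $\nu$ on $D$,
\begin{equation}\label{eq:frost}
 \E\nu(Q)^{p_0}\le C\,\E M(Q)^{p_0}\ \text{ for all squares }Q
 \quad\Longrightarrow\quad \E\|\nu\|_\alpha^{p_0}\le C'.
\end{equation}

Place $\overline D$ inside a flat square torus $\mathbb T$. Both spaces $\Hh$
embed in $H^1=H^1(\mathbb T)$ by extension. If $\Pi_n$ is the projection onto
frequencies at most $n$, then
\begin{equation}\label{eq:sob}
 \int\psi^4d\nu\le C\|\nu\|_\alpha\|\psi\|_{H^1}^4,\qquad
 \int(\psi-\Pi_n\psi)^4d\nu\le Cn^{-\alpha}\|\nu\|_\alpha\|\psi\|_{H^1}^4.
\end{equation}
Indeed, the block $\psi_i$ at frequency $2^i$ satisfies
$\|\psi_i\|_\infty\le C\|\psi\|_{H^1}$ and
$\int\psi_i^2d\nu\le C2^{i(2-\alpha)}\|\nu\|_\alpha\|\psi_i\|_2^2$.
Its $L^4(\nu)$ norm therefore decays geometrically.

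\subsection{The loop representation}

Let $\nn_x$ be the measure on Brownian loops rooted at $x$ obtained by
integrating the planar bridge of duration $u$ against $du/(2\pi u)$ and keeping
the loops that stay in $D$. Along a loop, run the additive functional with Revuz
measure $M$. Denote its occupation measure by $\tau$, and put $T=\tau(D)$ and
$\bar\tau=\tau/T$. The measure $\tau$ is the multiplicative chaos of $h$ along
the loop \cite{AK,B15,GRV}; this description at Liouville-typical roots is the
one used in \cite{BW}. Kac's moment formula reads
\begin{equation}\label{eq:kac}
 \nn_x\bigl(\tau(\psi)^n\bigr)
 =n!\int g(x,y_1)g(y_1,y_2)\cdots g(y_n,x)\prod_{i=1}^n\psi(y_i)M(dy_i),
 \qquad n\ge1.
\end{equation}
These moments grow at most like $C^nn!$, so they determine the law of $\tau$.
In particular this law is conformally invariant. Let $\mathbf p_t$ and
$g_\lambda$ be the kernels of $e^{-tA}$ and $(\lambda+A)^{-1}$. Comparing
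moments gives
\begin{equation}\label{eq:looplaw}
 \nn_x(T\in dt)=\mathbf p_t(x,x)\,dt,\qquad
 \nn_x\bigl(\tau(\psi)e^{-\lambda T}\bigr)=\int g_\lambda(x,y)^2\psi(y)M(dy).
\end{equation}
Put $\Ll=M(dx)\nn_x$. By \eqref{eq:kac}, the integral
$\int\psi_0(x)\tau(\psi_1)\cdots\tau(\psi_n)\,d\Ll$ is symmetric in
$\psi_0,\dots,\psi_n$. This yields the \emph{rerooting property}: under $\Ll$,
the conditional law of the root $x$ given $\tau$ is $\bar\tau$.

Fix $L>1$. Constants may depend on $L$, $D$ and $\gamma$. The real parameter
$j$ is the logarithm of the energy, and we set
\[
 I_j=\one\{|j+\log T|\le L\},\qquad b_j=j+\log(2+\|M\|_\alpha).
\]

\begin{lemma}\label{lem:comm}
For $j\ge1$, $x\in D$, and bounded $\psi\in H^1(D)$,
\[
 \nn_x(I_j)\le Cb_j,\qquad
 \int I_j\Var_{\bar\tau}(\psi)\,d\Ll\le Cb_je^{-j}\|\nabla\psi\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $\lambda=e^j$. We have $0\le g_\lambda\le g$ and
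$\lambda\int g_\lambda(x,\cdot)\,dM\le1$. Splitting at distance $s<1$ from $x$
gives
$\int g_\lambda(x,\cdot)^2dM\le C\lambda^{-1}\log(2/s)+C\|M\|_\alpha s^{\alpha/2}$.
With $s^{-\alpha/2}=\lambda(1+\|M\|_\alpha)$ we obtain
\begin{equation}\label{eq:diag}
 \sum_n\frac{\phi_n(x)^2}{(\lambda+\Lambda_n)^2}
 =\int g_\lambda(x,\cdot)^2dM\le\frac{Cb_j}\lambda.
\end{equation}
Since $I_j\le C\lambda Te^{-\lambda T}$, the first bound follows from
\eqref{eq:looplaw}.

In the same way, and by rerooting, the second integral is at most $C\lambda$
times
\[
 \iint(\psi(x)-\psi(y))^2g_\lambda(x,y)^2\,dM\,dM
 =\sum_{m,n}\frac{(\Lambda_m-\Lambda_n)^2\psi_{mn}^2}
 {(\lambda+\Lambda_m)^2(\lambda+\Lambda_n)^2},
\]
where $\psi_{mn}=\int\psi\phi_m\phi_n\,dM$. The eigenvalue equations give
\[
 (\Lambda_m-\Lambda_n)\psi_{mn}
 =\tfrac12\int\nabla\psi\cdot(\phi_n\nabla\phi_m-\phi_m\nabla\phi_n)\,dx.
\]
The fields $\nabla\phi_m/\sqrt{2\Lambda_m}$ are orthonormal in $L^2(dx)$, and
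$2\Lambda_m/(\lambda+\Lambda_m)^2\le1/(2\lambda)$. By Bessel's inequality the
double sum is at most
$(2\lambda)^{-1}\int|\nabla\psi|^2\sum_n\phi_n^2(\lambda+\Lambda_n)^{-2}dx$.
Now apply \eqref{eq:diag}.
\end{proof}

The lemma allows us to treat a tilt as constant along each loop. For a smooth
function $k$ that vanishes near $-\infty$ and has compactly supported
derivative, define the spectral statistic
\[
 S_j^k(f)=\int_0^\infty k(j+\log t)\Tr e^{-tA_f}\,dt.
\]

\begin{proposition}\label{prop:freeze}
For every bounded $f\in H^1(D)$, as $j\to\infty$,
\[
 S_j^k(f)=\int e^{\gamma f(x)}k\bigl(j+\log T+\gamma f(x)\bigr)\,d\Ll+O(b_je^{-j}).
\]
\end{proposition}

\begin{proof}
Put $a=e^{\gamma f}$ and $F(s)=s\,k(j+\log T+\log s)$. Apply
\eqref{eq:looplaw} to the measure $aM$ and reroot. The left side becomes
$\int F(\bar\tau(a))\,d\Ll$, and the integral on the right becomes
$\int\bar\tau(F(a))\,d\Ll$. On the convex hull of the range of $a$ we have
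$|F''|\le CI_j$, if $L$ is large enough. Taylor's formula and
Lemma~\ref{lem:comm} finish the proof.
\end{proof}

A \emph{test function} is a function $k\in C_c^\infty(-L,L)$ with $\int k=0$.
The vanishing integral removes the Weyl term. For a function $\Phi(x,v)$ that is
a test function in $v$, put
\begin{equation}\label{eq:xi}
 \xi_j(\Phi)=e^{j/2}\int\Phi(x,j+\log T)\,d\Ll.
\end{equation}
We write $\psi\otimes k$ for $\psi(x)k(v)$. By Lemma~\ref{lem:comm},
\begin{equation}\label{eq:crude}
 |\xi_j(\psi\otimes k)|\le C\|k\|_\infty b_je^{j/2}\int|\psi|\,dM.
\end{equation}

\section{Conditional response calculus}\label{sec:cond}

\subsection{A hyperbolic decomposition of the field}

Give $D$ the hyperbolic metric $|dx|/R(x)$, of curvature $-4$. Let $d$ be its
distance, $dV=R^{-2}dx$ its area, and $\Delta$ its positive Laplacian. In this
metric all points look alike, which removes the need for boundary estimates. We
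have $G=2\pi\Delta^{-1}$ and $\Delta\ge1$, and $\log R$ is Lipschitz by Koebe's
theorem. The \emph{chart at $x$} is a conformal map onto $\mathbb D$ that sends
$x$ to $0$.

We decompose $G$ by finite propagation speed, as in \cite{Bau}. Choose an odd
$\varrho\in C_c^\infty(-1,1)$, non-negative on $(0,1)$, such that the even
Schwartz function $\varphi(u)=\int_0^1\varrho(s)u^{-1}\sin(su)\,ds$ satisfies
$\int_0^\infty\varphi(u)^2u\,du=2\pi$. Let $K_r$ be the kernel of
$\varphi(r\sqrt\Delta)$. It is isometry invariant and vanishes for $d>r$. For
some $r_0<1/100$ and all $r\le2r_0$,
\begin{equation}\label{eq:K}
 K_r\ge0,\qquad\int K_r(x,\cdot)\,dV=\varphi(0)>0,\qquad
 |\nabla^nK_r|\le C_nr^{-2-n}.
\end{equation}
The derivative bounds follow from the spectral theorem and elliptic estimates
at scale $r$. For positivity, recall Hadamard's formula \cite{Had}: the kernel of
$\sin(t\sqrt\Delta)/\sqrt\Delta$ is $(t^2-d^2)_+^{-1/2}$ times a continuous
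amplitude, which equals $1/(2\pi)$ at $t=d=0$.

Let $W$ be a white noise on $D\times(0,\infty)$ with intensity $dV(y)\,r\,dr$.
Let $\F_r$ be generated by its restriction to scales at least $r$, and put
\[
 h_r(x)=\int_r^\infty\!\!\int_DK_s(x,y)\,W(dy,ds).
\]
Then $h=\lim_{r\downarrow0}h_r$ is the GFF. For $r\le r_0$, the covariance $G_r$
of $h_r$ equals $G$ when $d\ge2r$. At bounded distances it satisfies
$|\nabla^nG_r|\le C_nr^{-n}$ for $n\ge1$. Consequently
$\sigma_r:=G_r(x,x)=\log(1/r)+O(1)$. Define
\[
 m_r=R^\beta e^{\gamma h_r-\gamma^2\sigma_r/2},\qquad
 M_r=m_r\,dV=\E[M\mid\F_r],\qquad X_r=\log(r^2m_r).
\]

Let $\Pp^x$ be the law under which $W$ has drift $\gamma K_r(x,y)$. Girsanov's
theorem gives
\begin{equation}\label{eq:root}
 \E\Bigl[\int F(x,W)\,M(dx)\Bigm|\F_r\Bigr]=\int\E^x[F(x,W)\mid\F_r]\,M_r(dx).
\end{equation}
Conditional expectations always mean integration over the finer noise. Under
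$\Pp^x$,
\begin{equation}\label{eq:X}
 X_r(x)=\beta\log R(x)+\gamma B_{\sigma_r}-\mu\sigma_r+O(1),
 \qquad\mu:=2-\gamma^2/2>0,
\end{equation}
where $B$ is a standard Brownian motion and the error is deterministic.

\subsection{Estimates at one point}

Work in the chart at $x$, and let $\rho$ be the maximal modulus of a loop. By
scaling, $\nn_x=\int_0^1\mathbf P_\rho\,d\rho/(\pi\rho)$, where
$\mathbf P_\rho$ is the dilation of a fixed probability law $\mathbf P_1$. Under
$\mathbf P_\rho$, the loop stopped on first reaching a smaller radius is a
stopped Brownian motion. This follows from the strong Markov property and
rotation invariance.

We use two known tools. By \cite[Proposition~2.12]{GRV}, the Liouville clock of
a Brownian motion at its exit from the unit disc has all negative moments. By
Kahane's inequality \cite{Kah}, the same holds for any field with covariance
$-\log|y-y'|+O(1)$ on that disc.

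The second tool is Kahane's interpolation formula. Consider two chaoses over
the same measure, whose covariances and logarithmic mean densities differ by at
most $\eta$ in supremum norm. If $T_s$ is the total mass of their linear
interpolation, then
\begin{equation}\label{eq:kahane}
 \Bigl|\frac d{ds}\E F(T_s)\Bigr|
 \le C\eta\,\E\bigl[T_s|F'(T_s)|+T_s^2|F''(T_s)|\bigr].
\end{equation}
As usual, one applies this to regularized fields and truncated measures,
integrates in $s$, and passes to the limit. For $F(T)=T^{-q}$ it shows that the
moments $\E T_s^{-q}$ agree up to a factor $e^{C_q\eta}$.

Let $\widehat T$ be the mass of the chaos along a $\mathbf P_1$-loop with
covariance $\log(2/|y-y'|)$ and mean density $(2/|y|)^{\gamma^2}$. This kernel
is positive definite on $\mathbb D$. By the first tool, $\widehat T$ has all
negative moments.

\begin{lemma}\label{lem:neg}
Fix $q,a>0$. There are $C,c>0$ such that, for $r\le r_0$ and $ar\le\rho<1$,
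\begin{equation}\label{eq:neg}
 \E^x\mathbf E_\rho\bigl[(Te^{-X_r(x)})^{-q}\bigr]\le C(r/\rho)^c.
\end{equation}
If $10r\le\rho\le20r$, the left side is at least $c$, and \eqref{eq:neg} also
holds with $T$ replaced by $\tau\{7r\le|y|\le9r\}$.
\end{lemma}

\begin{proof}
Rescale a disc of radius comparable to $r$ to unit size. There
$e^{-X_r(x)}\tau$ is a chaos of the field $h-h_r(x)$. Its covariance is
$-\log|y-y'|+O(1)$, and its mean density under $\Pp^x$ is comparable to
$|y|^{-\gamma^2}$. Keeping only an initial Brownian piece of the loop shows that
the left side of \eqref{eq:neg} is bounded, for every $q$.

Apply this bound at the scale $s=\max(r,r_0\rho)$. By \eqref{eq:X},
\[
 \E^xe^{-2\epsilon(X_s-X_r)}\le C(r/s)^{2\epsilon\mu-2\epsilon^2\gamma^2}.
\]
Cauchy--Schwarz gives \eqref{eq:neg} for small $q=\epsilon$. Interpolation with
the bounded higher moments gives it for all $q$.

If $10r\le\rho\le20r$, then \eqref{eq:kahane} makes the left side comparable to
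$\E\widehat T^{-q}$. This number is positive because $T<\infty$ almost
everywhere. For the last assertion, keep the piece of the loop that starts when
it first reaches radius $8r$ and ends when it has moved a distance $r$.
\end{proof}

Put $\kappa(z)=\mu z+\gamma^2z^2/2$. The inequality behind the next estimate is
\[
 \kappa(1/2)=1-\gamma^2/8<1.
\]
Let $z_0=\gamma^2/(4+\gamma^2)$. Fix $\delta>0$ with $z_0\le1/2-\delta$ and
$\kappa(1/2+\delta)<1$. For a test function $k$ define
\[
 a_{j,r}^k(x)=\E^x\bigl[\nn_x\bigl(k(j+\log T)\bigr)\bigm|\F_r\bigr].
\]

\begin{proposition}\label{prop:one}
There are $\F_r$-measurable variables $U_r(x)\ge1$, with
$\sup_{x,\,r\le r_0}\E^xU_r(x)^q<\infty$ for every $q$, such that for all
$j\in\R$ and $z_0\le z\le1/2+\delta$,
\begin{align}
 |a_{j,r}^k(x)|&\le C\|k\|_{C^2}\,U_r(x)\,e^{-z(j+X_r(x))},\label{eq:one1}\\
 \E^x\bigl[\nn_x\bigl(I_j\min(1,\rho/r)\bigr)\bigm|\F_r\bigr]
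 &\le C\,U_r(x)\,e^{-z(j+X_r(x))}.\label{eq:one2}
\end{align}
\end{proposition}

\begin{proof}
Put $\rho_r=e^{-\sigma_r}/2\asymp r$. We repeatedly use $I_j\le C(e^jT)^{-z}$.

\emph{Large loops.}
The loops with $\rho\ge\rho_r$ satisfy both bounds, with $U_r$ replaced by
\[
 U'=\sum_{z\in\{z_0,\,1/2+\delta\}}\int_{\rho_r}^1
 \E^x\bigl[\mathbf E_\rho(Te^{-X_r})^{-z}\bigm|\F_r\bigr]\frac{d\rho}\rho.
\]
All moments of $U'$ are bounded, by Lemma~\ref{lem:neg} and the inequalities of
Jensen and Minkowski.

\emph{Comparison of small loops with a scale-invariant model.}
Let $\rho=\rho_re^{-u}$ with $u\ge0$, condition on $\F_r$, and rescale the loop
to radius one. The remaining field has covariance
\[
 (G-G_r)(\rho y,\rho y')=\log\frac2{|y-y'|}+u+O(e^{-u}).
\]
The mean density of $\tau$ with respect to the rescaled occupation measure is
\[
 m_r(x)\rho^2e^{\gamma^2u}(2/|y|)^{\gamma^2}\exp\bigl(O(Ye^{-u})\bigr),
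 \qquad Y:=1+r\sup_{|y|\le\rho_r}|\nabla h_r(y)|.
\]
The derivative bounds on $G_r$ give $Y$ uniform Gaussian tails under $\Pp^x$.
Without the two error terms, the total mass would be $T^0$, where
\[
 \log T^0=X_r+2\log(\rho_r/r)+\log\widehat T+\gamma B_u-\mu u
\]
and the Brownian motion $B$ is independent of $\widehat T$. Thus
$\E[(T^0)^{-z}\mid\F_r]\le Ce^{-zX_r+\kappa(z)u}$. By \eqref{eq:kahane}, the same
bound holds for $T$ and all interpolated masses, with an extra factor $e^{CY}$.

Since $\min(1,\rho/r)\le Ce^{-u}$ and $\kappa(z)<1$, integration in $u$ proves
\eqref{eq:one2}. Next use \eqref{eq:kahane} with $F(T)=k(j+\log T)$. Replacing
$T$ by $T^0$ changes the conditional expectation of $F$ by at most
\[
 C\|k\|_{C^2}\,e^{CY}e^{-(1-\kappa(z))u}e^{-z(j+X_r)},
\]
which is also integrable in $u$.

\emph{Cancellation in the model.}
The process $v+\gamma B_u-\mu u$ has expected occupation density
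$\mu^{-1}\min(1,e^{-2\mu(w-v)/\gamma^2})$ at $w$. This density is constant on
$w\le v$. Since $\int k=0$,
\[
 \Bigl|\int_0^\infty\E\,k(v+\gamma B_u-\mu u)\,du\Bigr|
 \le C\|k\|_\infty\one\{v\le L\}\le C\|k\|_\infty e^{-zv}.
\]
Take $v=j+X_r+2\log(\rho_r/r)+\log\widehat T$ and average over $\widehat T$. This
proves \eqref{eq:one1}, with $U_r=U'+e^{CY}$.
\end{proof}

\subsection{The martingale representation}

Let $\mathcal M_r$ denote averaging over hyperbolic balls of radius $r$. It is a
contraction of $L^2(dV)$. Put
\[
 w_{j,r}=e^{-\delta|j+X_r|},\qquad\Xi_{j,r}=U_rw_{j,r}m_r^{1/2}.
\]

\begin{proposition}\label{prop:clark}
Let $\psi\in C^\infty(\mathbb T)$, let $k$ be a test function with
$\|k\|_{C^3}\le1$, and let $j\ge1$ and $r_1\le r_0$. Then
\begin{equation}\label{eq:clark}
 \xi_j(\psi\otimes k)=\int\psi\,\mathsf c_{j,r_1}\,dV
 +\int_0^{r_1}\!\!\int_D(\mathsf l_j+\mathsf q_j)(y,r)\,W(dy,dr),
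\end{equation}
where $\mathsf c_{j,r}=e^{j/2}a_{j,r}^km_r$. The integrands are adapted and
linear in $\psi$, and the local one is
\begin{equation}\label{eq:local}
 \mathsf l_j(y,r)=\gamma e^{j/2}\int K_r(x,y)\psi(x)\,a_{j,r}^{k+k'}(x)\,M_r(dx).
\end{equation}
Moreover,
\begin{gather}
 r|\mathsf c_{j,r}|\le C\Xi_{j,r},\qquad
 r|\mathsf l_j|\le C\mathcal M_r(|\psi|\Xi_{j,r}),\qquad
 r|\mathsf q_j|\le C\|\psi\|_\infty\mathcal M_r\Xi_{j,r},\label{eq:pointwise}\\
 r^2\int\mathsf q_j(y,r)^2dV(y)\le Ce^{-j}\,\E[b_j^2\mid\F_r]\,\|\nabla\psi\|_2^2.
 \label{eq:nonlocal}
\end{gather}
\end{proposition}

\begin{proof}
Shifting $h$ by $u\in C_c^\infty(D)$ multiplies both $M$ and $\tau$ by
$e^{\gamma u}$. By differentiation and rerooting, the response of
$\xi_j(\psi\otimes k)$ in the direction $u$ is
\begin{equation}\label{eq:response}
 \gamma\,\xi_j\bigl(\psi u\otimes(k+k')\bigr)
 -\gamma e^{j/2}\int\Cov_{\bar\tau}(\psi,u)\,k'(j+\log T)\,d\Ll.
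\end{equation}
By Lemma~\ref{lem:comm}, the second term is at most
$Cb_je^{-j/2}\|\nabla\psi\|_2\|\nabla u\|_2$. Together with
\eqref{eq:frost}, \eqref{eq:sob} and \eqref{eq:crude}, this shows that
$\xi_j(\psi\otimes k)$ and the Cameron--Martin norm of its gradient are in $L^p$
for $1<p<p_0$. The variable therefore belongs to the Gaussian Sobolev space
$\mathbb D^{1,p}$ \cite[Chapter~5]{Bog}.

The Clark--Ocone formula, which holds on this space \cite{KOL}, gives
\eqref{eq:clark}. The integrands $\mathsf l_j$ and $\mathsf q_j$ are the
$\F_r$-conditional expectations of the two terms of \eqref{eq:response} at
$u=K_r(\cdot,y)$. The formulas for $\mathsf c$ and $\mathsf l$ follow from
\eqref{eq:root}. Their bounds follow from \eqref{eq:one1} with
$z=1/2\pm\delta$, because $e^{j/2}m_re^{-(j+X_r)/2}=m_r^{1/2}/r$.

For $u=K_r(\cdot,y)$ we have
\[
 |u(x)-u(x')|\le Cr^{-2}\min(1,d(x,x')/r)
 \bigl(\one_{d(x,y)\le r}+\one_{d(x',y)\le r}\bigr).
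\]
By symmetry and rerooting, the second term of \eqref{eq:response} is thus at most
\[
 C\|\psi\|_\infty e^{j/2}r^{-2}\int\one_{d(x,y)\le r}\,I_j\min(1,\rho/r)\,d\Ll.
\]
Now \eqref{eq:one2} gives the last bound in \eqref{eq:pointwise}. Finally,
$\varphi(r\sqrt\Delta)$ maps $L^2(dV)$ to $H_0^1(D)$ with norm at most $C/r$.
Duality, the bound stated after \eqref{eq:response}, and conditional Jensen
give \eqref{eq:nonlocal}.
\end{proof}

The quadratic variations are controlled by
\[
 \nu_j^{(q)}=\int_0^{r_0}U_r^qw_{j,r}M_r\,\frac{dr}r,\qquad
 Q_j=\sup_{\|\psi\|_{H^1}\le1}\int\psi^2d\nu_j^{(2)}.
\]
For an integer $J\ge1$ and $\theta\in[0,1)$, let
$\mathcal J=\theta+\{J,\dots,2J-1\}$. Note that
$\sum_{j\in\mathcal J}w_{j,r}\le C$.

\begin{lemma}\label{lem:bracket}
Let $p=2p_0/(1+p_0)>1$. Uniformly in $J$ and $\theta$,
\begin{gather}
 \sum_{j\in\mathcal J}\E\int U_r^qw_{j,r}\,dM_r\le C_q\min(1,e^Jr^c),
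 \label{eq:scale}\\
 \sum_{j\in\mathcal J}\E\nu_j^{(q)}(D)\le C_qJ,\qquad
 \sum_{j\in\mathcal J}\E Q_j^p\le CJ.\label{eq:Q}
\end{gather}
\end{lemma}

\begin{proof}
For small $\epsilon>0$ we have
$\sum_jw_{j,r}\le C\min(1,e^{\epsilon(2J+X_r)})$, and
$\E^xe^{2\epsilon X_r}\le Cr^{2c}$ by \eqref{eq:X}. Since
$\int R^\beta dV<\infty$, Cauchy--Schwarz under $\Pp^x$ gives
\eqref{eq:scale}. Integrating in $r$ gives the first bound in \eqref{eq:Q}.

The occupation density of a Brownian motion with drift is bounded. Hence
\eqref{eq:X} implies $\E^x[\int_0^sw_{j,r}(x)\,dr/r\mid\F_s]\le C$. For a square
$Q$ it follows that
\[
 \E\Bigl[\int_0^s\!\!\int_Qw_{j,r}\,dM_r\frac{dr}r\Bigm|\F_s\Bigr]
 \le C\,\E[M(Q)\mid\F_s].
\]
The Garsia--Neveu lemma \cite[Chapter~VI]{DM} states that a continuous adapted
increasing process, whose conditional future increments are dominated by the
conditional expectations of $Y$, has total increment at most $p_0\|Y\|_{p_0}$ in
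$L^{p_0}$. So \eqref{eq:frost} applies, and
$\sup_j\E\|\nu_j^{(0)}\|_\alpha^{p_0}<\infty$. Cauchy--Schwarz and
\eqref{eq:sob} give $Q_j^2\le C\|\nu_j^{(0)}\|_\alpha\,\nu_j^{(4)}(D)$. By
Young's inequality,
$Q_j^p\le C\bigl(\|\nu_j^{(0)}\|_\alpha^{p_0}+\nu_j^{(4)}(D)\bigr)$.
\end{proof}

\section{Spectral determination over a generic background}\label{sec:det}

In this section $\beta=2+\gamma^2/2$. We use the local Weyl law
\cite[Theorem~1.3]{BW}: for every open $O\subset D$, as $t\downarrow0$,
\[
 t\int_O\mathbf p_t(x,x)\,M(dx)\longrightarrow c_\gamma M(O)
 \quad\text{in probability},\qquad c_\gamma=\frac1{\pi\mu}.
\]
Since $\mathbf p_t(x,x)$ is monotone in $t$, approximation by step functions
and \eqref{eq:looplaw} give, for $\Phi\in C_c(\overline D\times\R)$,
\begin{equation}\label{eq:weyl}
 \int\Phi(x,j+\log T)\,d\Ll\longrightarrow c_\gamma\iint\Phi(x,v)\,M(dx)\,dv
 \quad\text{in probability}.
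\end{equation}

\subsection{A regularized trace}

Fix a smooth function $\vartheta$ with $\vartheta(v)=0$ for $v\le-1$ and
$\vartheta(v)=1$ for $v\ge1$. The quantity $S_j^\vartheta(f)$ is a truncation of
the divergent sum $\sum_n\Lambda_n(f)^{-1}$. We remove its linear growth in $j$
by setting
\[
 \mathcal Z_j(f)=2S_j^\vartheta(f)-S_{2j}^\vartheta(f).
\]
We also put $\Gamma_j(\psi)=\int\psi(x)\vartheta(j+\log T)\,d\Ll$ and
$Z_j(\psi)=2\Gamma_j(\psi)-\Gamma_{2j}(\psi)$.

\begin{proposition}\label{prop:trace}
For $\psi\in C^\infty(\mathbb T)$ there is a random variable $Z(\psi)$ with
\begin{equation}\label{eq:Zrate}
 \E|Z_j(\psi)-Z(\psi)|\le C\|\psi\|_\infty e^{-cj}.
\end{equation}
For $f\in C_c^\infty(D)$ and $a=e^{\gamma f}$, the variables $\mathcal Z_j(f)$
converge in probability to
\begin{equation}\label{eq:entropy}
 \mathcal Z(f)=Z(a)+c_\gamma\int_Da\log a\,dM.
\end{equation}
\end{proposition}

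\begin{proof}
We have $\partial_j^2\Gamma_j(\psi)=e^{-j/2}\xi_j(\psi\otimes\vartheta'')$, and
$\vartheta''$ is a test function. Use \eqref{eq:clark} with $r_1=r_0$. By
\eqref{eq:pointwise} and \eqref{eq:Q}, the stochastic integral has second moment
at most $Cj\|\psi\|_\infty^2$. For the other term use \eqref{eq:one1} with
$z=z_0$. Since $\beta(1-z_0)=2$,
\[
 e^{-j/2}\,\E\int|\mathsf c_{j,r_0}|\,dV
 \le Ce^{-z_0j}\int R^{\beta(1-z_0)}dV\le Ce^{-z_0j}.
\]
Thus $\E|\partial_j^2\Gamma_j(\psi)|\le C\|\psi\|_\infty e^{-cj}$. Integrating
twice, we see that $\Gamma_j(\psi)$ is a random affine function of $j$ up to an
error of the same size in $L^1$. Let $Z(\psi)$ be its constant term. This proves
\eqref{eq:Zrate}.

By Proposition~\ref{prop:freeze},
\[
 S_j^\vartheta(f)-\Gamma_j(a)
 =\int a(x)\bigl[\vartheta(j+\log T+\log a(x))-\vartheta(j+\log T)\bigr]d\Ll+o(1).
\]
As $\int[\vartheta(v+s)-\vartheta(v)]\,dv=s$, the right side tends to
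$c_\gamma\int a\log a\,dM$ by \eqref{eq:weyl}.
\end{proof}

The first term of \eqref{eq:entropy} is linear in the density, while the second
is strictly convex. A rapid oscillation will therefore affect only the second.
The next lemma provides the required averaging.

\begin{lemma}\label{lem:osc}
For $\psi\in C_c(D)$, we have $\int\psi(x)e^{inx_1}M(dx)\to0$ in probability as
$|n|\to\infty$.
\end{lemma}

\begin{proof}
With $M_s$ in place of $M$, this is the Riemann--Lebesgue lemma. The integral
against $M-M_s$ is the terminal value of a continuous martingale, whose
quadratic variation is at most
\[
 C\|\psi\|_\infty^2\int_0^s\!\!\int_D
 \Bigl(\int K_r(x,y)M_r(dx)\Bigr)^2dV(y)\,r\,dr
 \le C\|\psi\|_\infty^2s^\alpha\sup_r\E[\|M\|_\alpha\mid\F_r]^2.
\]
Here we used that a hyperbolic ball of radius $r\le r_0$ has Euclidean diameter
at most $Cr$. The bound does not depend on $n$ and tends to zero almost surely
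as $s\downarrow0$. Hence the martingale tends to zero in probability, uniformly
in $n$.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:det}}

For $\chi\in C_c^\infty(D)$ and $f\in C_0(D)$, define the reconstruction error
\[
 e_\chi(f)=\inf_\Psi\E\Bigl[1\wedge
 \Bigl|\Psi(\Lambda(f))-\int\chi^2e^{\gamma f}dM\Bigr|\Bigr],
\]
where $\Psi$ ranges over measurable functions. The infimum is unchanged if
$\Psi$ is required to be a continuous function of finitely many eigenvalues. By
the min--max principle each eigenvalue is continuous in $f$. Thus $e_\chi$ is
upper semicontinuous, and $\{e_\chi<\eta\}$ is open for every $\eta>0$. We show
that it is dense.

Fix $f\in C_c^\infty(D)$ and a small $\epsilon>0$. Let $a=e^{\gamma f}$, and
define $f_n\in C_c^\infty(D)$ by
\[
 e^{\gamma f_n}=a_n:=a\,(1+\epsilon\chi\cos nx_1).
\]
Then $\|f_n-f\|_\infty=O(\epsilon)$. By Lemma~\ref{lem:osc} and a diagonal
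argument, we can pass to a deterministic subsequence along which, almost surely,
$e^{ilnx_1}\to0$ weak-$*$ in $L^\infty(M)$ for all integers $l\ne0$. In
particular $a_n\to a$ weak-$*$. This has three consequences.

First, $\Gamma_j$ is integration against an $L^1(M)$ function, so
$Z_j(a_n)\to Z_j(a)$. The bound \eqref{eq:Zrate} is uniform in $n$, so
$Z(a_n)\to Z(a)$ in probability.

Second, the numbers $\Lambda_i(f_n)^{-1}$ are the eigenvalues of
$A^{-1/2}a_nA^{-1/2}$. These operators converge in norm because $A^{-1/2}$ is
compact. Since $\Lambda_i(f_n)\ge c\Lambda_i$, dominated convergence gives
$\mathcal Z_j(f_n)\to\mathcal Z_j(f)$ for fixed $j$.

Third, expansion in a Fourier series in $nx_1$ gives
\[
 \int a_n\log a_n\,dM\longrightarrow\int a\log a\,dM+\int aH(\epsilon\chi)\,dM,
\]
where
\[
 H(s)=\frac1{2\pi}\int_0^{2\pi}(1+s\cos u)\log(1+s\cos u)\,du=\frac{s^2}4+O(s^4).
\]

Let $n\to\infty$ and then $j\to\infty$. These three facts and
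Proposition~\ref{prop:trace} show that, in probability,
\[
 \frac4{c_\gamma\epsilon^2}\bigl(\mathcal Z(f_n)-\mathcal Z_j(f_n)\bigr)
 \longrightarrow\bigl(1+O(\epsilon^2)\bigr)\int\chi^2a\,dM.
\]
The left side is a measurable function of $\Lambda(f_n)$. Also
$\int\chi^2a_n\,dM\to\int\chi^2a\,dM$. For every sufficiently small $\epsilon$
we therefore have $e_\chi(f_n)<\eta$ for some $n$. This proves density.

Choose countably many $\chi$ whose squares span a dense subspace of $C_0(D)$. By
Baire's theorem, $\mathcal G=\bigcap_\chi\{e_\chi=0\}$ is a dense $G_\delta$ set.
For $f\in\mathcal G$, the measure $e^{\gamma f}M$ is almost surely a measurable
function of $\Lambda(f)$. So is $M$, since $f$ is deterministic. Finally, $h$ is
almost surely a measurable function of $M$ \cite{BSS}.\qed

\section{Uniform fluctuation bounds and spectral rigidity}\label{sec:rig}

Let $(e_i)$ be the real trigonometric system on $[-L,L]$. Choose
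$\chi\in C_c^\infty(-L,L)$ equal to one on $[1-L,L-1]$, and put
$k_i=(\chi e_i)'$. Let $\mathcal B$ be the separable Banach space of sequences
$(\psi_i)$ in $\Hh$ with norm $\sum_i\|k_i\|_{C^3}\|\psi_i\|_\Hh$. We write its
elements as $\Phi=\sum_i\psi_i\otimes k_i$. Every smooth $\Hh$-valued function of
$v$ with zero integral and support in $[1-L,L-1]$ has this form, as one sees by
expanding its primitive in a Fourier series. By \eqref{eq:crude}, $\xi_j$ is
continuous on $\mathcal B$.

Call $\Phi$ \emph{elementary} if the sum is finite and each $\psi_i$ extends
smoothly to $\mathbb T$. Such elements are dense. We use the notation
$\langle F\rangle_J=J^{-1}\int_J^{2J}F(j)\,dj$.

\subsection{An upper bound uniform in the direction}

We begin with the first term of \eqref{eq:clark}. For fixed $r_1\le r_0$,
\begin{equation}\label{eq:coarse}
 \E\Bigl\langle\sup_{\|\psi\|_\Hh\le1}
 \Bigl|\int\psi\,\mathsf c_{j,r_1}dV\Bigr|\Bigr\rangle_J\le C_{r_1}J^{-1/2}.
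\end{equation}
For $\Hh=H_0^1(D)$, this follows from $\Delta\ge1$ and
$\E\langle\int\Xi_{j,r_1}^2dV\rangle_J\le C/J$. For
$\Hh=C^1(\overline{\mathbb D})$, it follows from
\[
 \E\Bigl\langle\int\Xi_{j,r_1}\,dV\Bigr\rangle_J
 \le\frac{C_{r_1}}J\int_{\mathbb D}R^{\beta/2-2}dx,
\]
where the last integral is finite because $\beta>2$.

\begin{proposition}\label{prop:upper}
We have
$\displaystyle\sup_J\E\sup_{\|\Phi\|_{\mathcal B}\le1}\langle|\xi_j(\Phi)|\rangle_J<\infty$.
\end{proposition}

\begin{proof}
It suffices to treat $\Phi=\psi\otimes k$, with $k$ fixed and $\|k\|_{C^3}\le1$.
Let $Y_j(\psi)=\xi_j(\psi\otimes k)-\int\psi\,\mathsf c_{j,r_0}dV$. By
\eqref{eq:coarse} and integration over $\theta$, we need only show that
\begin{equation}\label{eq:goal}
 \E\sup_{\|\psi\|_{H^1}\le1}\sum_{j\in\mathcal J}|Y_j(\psi)|\le CJ.
\end{equation}

\emph{Reduction to finite dimension.}
Put $n=e^{8J/\alpha}$. By \eqref{eq:sob} and \eqref{eq:crude}, the contribution
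of $\psi-\Pi_n\psi$ to \eqref{eq:goal} is $O(J^2e^{-J})$. We may therefore
restrict $\psi$ to the Euclidean space $E=\Pi_nH^1$. A linear form bounded by
$\|\psi\|_\infty$ has squared norm at most $C\log n\le CJ$ in $E^*$, as one sees
in the Fourier basis.

\emph{Brackets.}
For signs $\varepsilon\in\{\pm1\}^{\mathcal J}$, the vector
$Y_\varepsilon=\sum_j\varepsilon_jY_j\in E^*$ is the terminal value of a
continuous martingale. Let $B_\varepsilon$ be its bracket, a non-negative
operator on $E$. From \eqref{eq:pointwise} and $\sum_jw_{j,r}\le C$ we get
\[
 \Tr B_\varepsilon\le CJ\sum_{j\in\mathcal J}\nu_j^{(2)}(D),\qquad
 \|B_\varepsilon\|\le C\sum_{j\in\mathcal J}Q_j+2J\sum_{j\in\mathcal J}\|B_j'\|,
\]
where $B_j'$ is the bracket of the stochastic integral of $\mathsf q_j$. At each
scale we can bound the norm of the contribution to $B_j'$ either by
\eqref{eq:nonlocal} or by its trace. With \eqref{eq:scale}, this gives
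\[
 \E\|B_j'\|\le C\int_0^{r_0}\min\bigl(J^2e^{-J},Je^Jr^c\bigr)\frac{dr}r
 \le CJ^3e^{-J}.
\]
Lemma~\ref{lem:bracket} now yields
\begin{equation}\label{eq:twobounds}
 \E\max_\varepsilon\Tr B_\varepsilon\le CJ^2,\qquad
 \E\max_\varepsilon\|B_\varepsilon\|\le CJ.
\end{equation}

\emph{The maximum over signs.}
We use the method of mixtures \cite{PKL}. For each $\psi\in E$, the exponential
supermartingale gives
$\E\exp\bigl(Y_\varepsilon(\psi)-\frac12(\psi,B_\varepsilon\psi)\bigr)\le1$.
Integrate this against the centered Gaussian law on $E$ with covariance $J^{-1}$.
We obtain
\[
 \E\Bigl[\det(1+B_\varepsilon/J)^{-1/2}
 \exp\bigl(\tfrac12(Y_\varepsilon,(J+B_\varepsilon)^{-1}Y_\varepsilon)\bigr)\Bigr]\le1.
\]
There are $2^J$ sign vectors, so Jensen's inequality gives
\[
 \E\max_\varepsilon\Bigl(\frac{\|Y_\varepsilon\|^2}{J+\|B_\varepsilon\|}
 -\frac{\Tr B_\varepsilon}J\Bigr)\le2J\log2.
\]
By \eqref{eq:twobounds} and Cauchy--Schwarz,
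$\E\max_\varepsilon\|Y_\varepsilon\|\le CJ$. This is \eqref{eq:goal} on $E$.
\end{proof}

\subsection{Nondegeneracy of the local response}

For elementary $\Phi$, let $\mathsf l_j^\Phi$ be the linear extension of
\eqref{eq:local}.

\begin{proposition}\label{prop:lower}
There is a deterministic function $\Sigma$ on the $C^3$ functions supported in
$[-L,L]$ with the following properties. It is homogeneous of degree two and
positive away from zero, and $\sqrt\Sigma$ is Lipschitz for the $C^3$ norm. If
\[
 \mathcal V(\Phi):=\int_D\Sigma(\Phi(x,\cdot))\,M(dx),
\]
then for every elementary $\Phi$, every $r_1\le r_0$ and every
$\Omega\in\F_{r_1}$,
\begin{equation}\label{eq:lower}
 \liminf_{J\to\infty}\E\Bigl[\one_\Omega\Bigl\langle\int_0^{r_1}\!\!\int_D
 \mathsf l_j^\Phi(y,r)^2\,dV(y)\,r\,dr\Bigr\rangle_J\Bigr]
 \ge\E[\one_\Omega\mathcal V(\Phi)].
\end{equation}
\end{proposition}

\begin{proof}
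The idea is that the response near $y$ changes when mass is added at a distance
from $y$. It therefore cannot vanish identically.

\emph{Step 1: local form of the bracket.}
In \eqref{eq:local} we may replace $\psi(x)$ by $\psi(y)$. The error has an
additional factor $O(r)$, so its averaged bracket has expectation $O(1/J)$. Fix
$y$ and put $l=(\Phi+\partial_v\Phi)(y,\cdot)$ and
$\widetilde T=Te^{-X_r(y)}$. For a loop functional $F$, define
\[
 \mathcal R[F]=\int K_r(x,y)\frac{m_r(x)}{m_r(y)}\,\E^x[\nn_x(F)\mid\F_r]\,dV(x),
 \qquad\mathcal A(v)=\mathcal R[l(v+\log\widetilde T)].
\]
After the substitution $v=j+X_r(y)$, the expectation in \eqref{eq:lower} becomes
\begin{equation}\label{eq:changed}
 \frac{\gamma^2}J\int_DR^\beta dV(y)\int_0^{r_1}\frac{dr}r\,
 \E^y\Bigl[\one_\Omega\int_{J+X_r(y)}^{2J+X_r(y)}e^v\mathcal A(v)^2dv\Bigr].
\end{equation}

For $d(x,y)\le r$, the ratio $m_r(x)/m_r(y)$ has bounded moments of all real
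orders under $\Pp^x$ and $\Pp^y$. Up to a bounded deterministic factor, it is the
density of $\Pp^x$ with respect to $\Pp^y$ on $\F_r$. Proposition~\ref{prop:one}
therefore gives $e^v\mathcal A(v)^2\le U''e^{-2\delta|v|}$, with $U''$ bounded in
$L^2(\Pp^y)$.

Keep only the scales with $5J/4\le\mu\log(1/r)\le7J/4$. They have $dr/r$-measure
$J/(2\mu)$. By \eqref{eq:X}, the limits of the inner integral in
\eqref{eq:changed} tend to $-\infty$ and $+\infty$ in probability, uniformly over
these scales. By Fatou's lemma in $y$, it suffices to prove, for a suitable
constant multiple $\Sigma_0$ of $\Sigma$, that
\begin{equation}\label{eq:localgoal}
 \liminf_{r\downarrow0}\E^y\Bigl[\one_\Omega\int_\R e^v\mathcal A(v)^2dv\Bigr]
 \ge\Pp^y(\Omega)\,\Sigma_0(\Phi(y,\cdot)).
\end{equation}

\emph{Step 2: a shift of bounded cost.}
Assume $2r<r_1$. Add to $W$ the drift $r^{-2}$ on
$\{4r\le d(y,\cdot)\le13r\}\times(r,2r)$. The squared $L^2$ norm of this drift is
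bounded uniformly in $r$. By \eqref{eq:K}, it adds to $h_r$ a function $u\ge0$
that vanishes for $d(y,\cdot)\le2r$ and is at least $c>0$ for
$6r\le d(y,\cdot)\le11r$. Its only effect on $\mathcal A$ is to replace
$\widetilde T$ by $\widetilde T_u=\tau(e^{\gamma u})e^{-X_r(y)}$. Call the result
$\mathcal A_u$.

The Cameron--Martin formula and Cauchy--Schwarz, as in the Chapman--Robbins
inequality, give
\[
 \E^y[\mathcal A(v)^2\mid\F_{r_1}]
 \ge c\,\E^y[\mathcal A(v)-\mathcal A_u(v)\mid\F_{r_1}]^2.
\]
Write $\hat l(z)=\int e^{zv}l(v)\,dv$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
 \E^y\Bigl[\int e^v\mathcal A(v)^2dv\Bigm|\F_{r_1}\Bigr]
 \ge c\int_{\operatorname{Re}z=1/2}|\hat l(z)P_r(z)|^2\,|dz|,
\end{equation}
where
\[
 P_r(z)=\E^y\bigl[\mathcal R[\widetilde T^{-z}-\widetilde T_u^{-z}]\bigm|\F_{r_1}\bigr].
\]
Only loops with $\rho\ge r/2$ contribute to $P_r$. By Lemma~\ref{lem:neg}, the
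integrals converge absolutely, and $P_r$ is holomorphic in the strip
$|\operatorname{Re}z-1/2|<\delta$.

\emph{Step 3: bounds on $P_r$.}
In this strip $|P_r|\le2\E^y[Y^+\mid\F_{r_1}]$. Also
$P_r(1/2)\ge c\,\E^y[Y^-\mid\F_{r_1}]$. Here
\[
 Y^+=\mathcal R\bigl[(\widetilde T^{-1/2-\delta}+\widetilde T^{-1/2+\delta})
 \one_{\rho\ge r/2}\bigr],\qquad
 Y^-=\mathcal R\bigl[\widetilde T^{-1/2}\bar\tau(\mathbb A)\one_{10r\le\rho\le20r}\bigr],
\]
and $\mathbb A$ is the annulus of radii $7r$ and $9r$ in the chart at the root.
Lemma~\ref{lem:neg} gives $\E^yY^+\le C$.

For the lower bound, put $t_1=Te^{-X_r(x)}$ and $t_2=\tau(\mathbb A)e^{-X_r(x)}$.
Cauchy--Schwarz gives
\[
 \bigl(\E^x\mathbf E_\rho t_1^{-3/4}\bigr)^2
 \le\E^x\mathbf E_\rho\bigl[\widetilde T^{-1/2}\bar\tau(\mathbb A)\bigr]\;
 \E^x\mathbf E_\rho\bigl[t_2^{-1}(m_r(x)/m_r(y))^{1/2}\bigr].
\]
The last part of Lemma~\ref{lem:neg} and \eqref{eq:K} then give $\E^yY^-\ge c$.

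We claim that $\E^y[Y^\pm\mid\F_{r_1}]-\E^yY^\pm\to0$ in probability as
$r\downarrow0$. Loops with $\rho>\sqrt r$ contribute $o(1)$ in $L^1$, by
\eqref{eq:neg}. The remaining part of $Y^\pm$ depends only on $m_r/m_r(y)$ in a
ball of radius $O(\sqrt r)$. Subtracting $h_{r_1}$ from the field changes this
part by an $\F_{r_1}$-controlled factor $1+o(1)$, since $h_{r_1}$ is smooth. It
also makes this part independent of $\F_{r_1}$. The claim follows.

Consequently, with $\Pp^y$-probability tending to one, $P_r$ belongs to the
family $\mathcal P$ of holomorphic functions on the strip with $|P|\le C_*$ and
$|P(1/2)|\ge c_*$. The constants $c_*,C_*>0$ do not depend on $y$, $r_1$, $\Omega$
or $\Phi$.

\emph{Step 4: conclusion.}
With the constant of \eqref{eq:planch}, define
\[
 \Sigma_0(k)=c\inf_{P\in\mathcal P}\int_{\operatorname{Re}z=1/2}
 |(1-z)\hat k(z)P(z)|^2\,|dz|.
\]
Then \eqref{eq:localgoal} holds. The family $\mathcal P$ is compact by Montel's
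theorem, so the infimum is attained. It is positive for $k\ne0$, since nonzero
holomorphic functions have isolated zeros. Finally, $\sqrt{\Sigma_0}$ is an
infimum of uniformly bounded seminorms, so it is Lipschitz.
\end{proof}

\subsection{Directions depending on the field}

\begin{proposition}\label{prop:all}
Almost surely, for all $\Phi\in\mathcal B$,
\[
 \mathcal I(\Phi):=\limsup_{J\to\infty}\langle\xi_j(\Phi)^2\rangle_J\ge\mathcal V(\Phi).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:sob}, $\mathcal V$ is continuous on $\mathcal B$ and
$\mathcal V(\Phi)\le C\|M\|_\alpha\|\Phi\|_{\mathcal B}^2$. Let $\Phi$ be any
random element of the closed unit ball of $\mathcal B$. We first prove
\begin{equation}\label{eq:trunc}
 \liminf_{J\to\infty}\E\langle\xi_j(\Phi)^2\wedge b\rangle_J
 \ge\E\mathcal V(\Phi)-Cb^{1-p},\qquad b\ge1.
\end{equation}

Suppose that $\Phi$ takes finitely many elementary values and is
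$\F_{r_1}$-measurable for some $r_1$. Let $Z_j^\Phi$ be the stochastic integral of
$\mathsf l_j^\Phi$ over $r<r_1$. By \eqref{eq:coarse}, \eqref{eq:pointwise},
\eqref{eq:nonlocal} and \eqref{eq:scale}, we have
$\E\langle|\xi_j(\Phi)-Z_j^\Phi|\rangle_J\to0$. The bracket of $Z_j^\Phi$ is at
most $CQ_j$. The Burkholder--Davis--Gundy inequality and \eqref{eq:Q} give
$\E\langle|Z_j^\Phi|^{2p}\rangle_J\le C$, with $C$ independent of $\Phi$ and
$r_1$. Since $s\wedge b\ge s-b^{1-p}s^p$ for $s\ge0$,
Proposition~\ref{prop:lower} proves \eqref{eq:trunc} in this case.

For general $\Phi$ and $\eta>0$, choose $\Phi_0$ of the preceding type with
$\Pp(\|\Phi-\Phi_0\|_{\mathcal B}>\eta)<\eta$. Proposition~\ref{prop:upper} gives,
uniformly in $J$,
\[
 \E\bigl\langle|\xi_j(\Phi)^2\wedge b-\xi_j(\Phi_0)^2\wedge b|\bigr\rangle_J
 \le C\sqrt b\,\eta+b\eta.
\]
Letting $\eta\downarrow0$ proves \eqref{eq:trunc}. The reverse Fatou lemma,
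followed by $b\to\infty$, yields $\E\mathcal I(\Phi)\ge\E\mathcal V(\Phi)$.

The set of pairs $(h,\Phi)$ with $\|\Phi\|_{\mathcal B}\le1$ and
$\mathcal I(\Phi)<\mathcal V(\Phi)$ is Borel. Suppose that its projection has
positive probability. The Jankov--von Neumann theorem \cite[Theorem~18.1]{Kec}
gives a measurable choice of $\Phi$ on this projection. Set $\Phi=0$ elsewhere.
Then $\E\mathcal I(\Phi)<\E\mathcal V(\Phi)<\infty$, a contradiction. Homogeneity
extends the conclusion from the unit ball to $\mathcal B$.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:rig} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:rig}]
Fix a nonzero $k\in C_c^\infty(-1,1)$ with $\int k=0$, and take $L=\gamma B+3$.
For $|a|\le B$ put $k^{a}(v)=e^{\gamma a}k(v+\gamma a)$. We work on the event of
Proposition~\ref{prop:all}.

Given $f_1,f_2$, let $\Phi(x,v)=k^{f_1(x)}(v)-k^{f_2(x)}(v)$. By the chain rule,
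$\Phi$ is a smooth $\Hh$-valued function of $v$, so it is represented in
$\mathcal B$. Proposition~\ref{prop:freeze} gives
\[
 \xi_j(\Phi)=e^{j/2}\bigl(S_j^k(f_1)-S_j^k(f_2)\bigr)+o(1).
\]
Let $\ell$ be the limit superior in (i), which we may assume finite. Taking
Laplace transforms,
\[
 \bigl|\Tr e^{-tA_{f_1}}-\Tr e^{-tA_{f_2}}-s/t\bigr|\le(\ell+o(1))\,t^{-1/2}
 \qquad(t\downarrow0).
\]
The term $s/t$ integrates to zero against $k(j+\log t)$. Hence
$\limsup_j|\xi_j(\Phi)|\le C\ell$, and Proposition~\ref{prop:all} gives
$\mathcal V(\Phi)\le C\ell^2$.

The quotients $(k^a-k^{a'})/(a-a')$, extended continuously to $a=a'$, form a
compact set in $C^3$. None of them is zero. For $a\ne a'$ the two supports
differ, and for $a=a'$ we use that $k+k'\ne0$. Thus $\Sigma$ is bounded below on
this set, and $\mathcal V(\Phi)\ge c\int|f_1-f_2|^2dM$. This proves (i).

For (ii), take $\Phi=f\otimes k$. By \eqref{eq:looplaw},
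\[
 \xi_j(\Phi)=e^{j/2}\int_0^\infty k(j+\log t)
 \sum_ne^{-t\Lambda_n}\Bigl(\int f\phi_n^2\,dM\Bigr)dt,
\]
while $\mathcal V(\Phi)=\Sigma(k)\int f^2dM$. The same argument applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Intersect the events of Theorem~\ref{thm:rig} over $B\in\mathbb N$. Since $M$ has
full quasi-support, an element of $\Hh$ that vanishes $M$-almost everywhere is
zero. This gives (i). By Theorem~\ref{thm:rig}(ii), no nonzero $f\in H_0^1(D)$
annihilates all the measures $\phi_n^2M$ with $n\ge n_0$. This gives (ii).

For (iii), conformal covariance identifies the spectrum of the $i$th drum with
$\Lambda(f_i)$, where $f_i=(\beta/\gamma)\log|F_i'|\in C^1(\overline{\mathbb D})$.
Isospectrality forces $|F_1'|=|F_2'|$, so $F_2'/F_1'$ is a constant of modulus
one.

For (iv), write $h=h'+h''$, where $h'$ is the sum of the first $n_0$ modes. The
function $h'$ is bounded and lies in $H_0^1(D)$. Almost surely
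$M=e^{\gamma h'}M''$, with $M''$ a Borel function of $h''$. Choose a Borel set of
full probability on which this identity and (i) hold. On that set the map
$h\mapsto(h'',(\Lambda_n)_{n>n_0})$ is injective. Its inverse is measurable by
the Lusin--Souslin theorem \cite[Corollary~15.2]{Kec}.
\end{proof}

\end{document}
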